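\documentclass[a4paper,UKenglish]{lipics-v2021}
\title{Digraph Homomorphisms and Forbidden Directed Paths: A Dichotomy for Subgraphs but Not for Induced Subgraphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Digraph Homomorphisms and Forbidden Directed Paths}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Problems, reductions and completeness}
\keywords{digraph homomorphism, forbidden subgraph, complexity dichotomy}
\nolinenumbers
\hideLIPIcs

\usepackage{amssymb,amsmath,boxedminipage}
\newtheorem{open}{Open Problem}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PP}{\ensuremath{\mathsf{P}}}
\newcommand{\dP}{\vec{P}}
\newcommand{\dC}{\vec{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HC}{\textsc{$H$-Colouring}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Sc}{Sc}

\begin{document}
\maketitle

\begin{abstract}
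For a fixed digraph $H$, the \HC\ problem asks whether a given digraph has a homomorphism to~$H$. By the theorem of Bulatov and Zhuk, it is polynomial-time solvable or \NP-complete. Guzm\'an-Pro and Martin asked whether such a dichotomy still holds if the input may not contain the directed path $\dP_k$, either as a subgraph or as an induced subgraph.

We answer both questions. For the subgraph relation, the dichotomy holds for every $k$, and even if any disjoint union of directed paths is forbidden. The proof uses small deletion sets to obtain reductions to and from finite-domain constraint satisfaction problems. For the induced subgraph relation, the dichotomy fails for every $k\geq 4$ unless $\PP=\NP$. In fact, every problem in \NP\ is polynomial-time Turing equivalent to \HC\ on $\dP_k$-free digraphs for some~$H$.
\end{abstract}

\section{Introduction}\label{s-intro}

We study homomorphism problems whose input avoids a fixed digraph $F$. A digraph is {\it $F$-subgraph-free} if none of its subgraphs is isomorphic to $F$, and it is {\it $F$-free} if none of its induced subgraphs is. For a set $\cF$, it is {\it $\cF$-subgraph-free} if it is $F$-subgraph-free for all $F\in\cF$. Our digraphs are finite and loopless. They may contain {\it digons}, that is, pairs of opposite arcs. We write $\dP_k$ and $\dC_k$ for the directed path and the directed cycle on $k$ vertices, so $\dC_2$ is a digon.

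For undirected graphs, the framework of Johnson et al.~\cite{JMOPPSV} classifies many problems under finitely many forbidden subgraphs. Homomorphism problems such as {\sc Colouring} and {\sc $C_5$-Colouring} do not meet its conditions, and their classifications are incomplete~\cite{EJLMP,LMPPSSV}.

We first recall what happens for unrestricted inputs. A {\it homomorphism} between two relational structures $I$ and $A$ of the same signature is a map between their domains that preserves every relation. We write $I\to A$ if one exists. The {\it constraint satisfaction problem} $\CSP(A)$ is to decide whether $I\to A$ for a given $I$. A {\it Siggers polymorphism} of $A$ is a homomorphism $f\colon A^4\to A$ with $f(x,y,z,x)=f(y,x,y,z)$ for all $x,y,z$. We state the theorem of Bulatov and Zhuk with the criterion of~\cite{KMM14,Si10}.

\begin{theorem}[\cite{Bu17,Zh20}]\label{t-csp}
For a finite structure $A$ with finitely many relations, $\CSP(A)$ is polynomial-time solvable if $A$ has a Siggers polymorphism and \NP-complete otherwise.
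\end{theorem}

\noindent
For a fixed non-empty digraph $H$, the problem $\CSP(H)$ is the following.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\HC\\[2pt]
\begin{tabular}{r p{0.8\textwidth}}
\textit{~~~~Instance:} & A digraph $D$.\\
\textit{Question:} & Is there a map $h\colon V(D)\to V(H)$ such that $h(u)h(v)$ is an arc of $H$ for every arc $uv$ of $D$?
\end{tabular}
\end{boxedminipage}
\end{center}

\noindent
Nothing is lost by excluding loops, as a loop in $H$ or in $D$ makes the answer immediate.

If $\PP\neq\NP$, then \NP\ contains {\it \NP-intermediate} problems, which are neither in \PP\ nor \NP-hard under polynomial-time Turing reductions~\cite{La75}. By Theorem~\ref{t-csp}, \HC\ is never one of them. However, some modest extensions of constraint satisfaction are known to capture all of \NP~\cite{FV98,KN07}. Guzm\'an-Pro and Martin~\cite{GM25} set the long-term goal of determining whether the dichotomy survives on $F$-free and on $F$-subgraph-free inputs. They noted that it does if $F$ is not an oriented forest, and made the case of directed paths the main question of their paper~\cite[Question~1]{GM25}:

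\medskip
\noindent
{\it Is \HC\ always polynomial-time solvable or \NP-complete on $\dP_k$-free digraphs? Is this so on $\dP_k$-subgraph-free digraphs?}

\medskip
\noindent
Their main result on this question deals with values of $k$ that are large in terms of~$H$.

\begin{theorem}[\cite{GM25}]\label{t-gm}
If \HC\ is \NP-complete, then there is an integer $N$ such that it is \NP-complete on $\dP_N$-subgraph-free digraphs.
\end{theorem}

\noindent
They also gave positive answers, for both relations and all $k$, when $H$ has three vertices or belongs to a certain family of tournaments. The general case was left open for both relations.

\subsection*{Our Results}

The two questions turn out to have opposite answers.

\begin{theorem}\label{t-main}
Let $k\geq 1$.
\begin{itemize}
\item For every digraph $H$, \HC\ on $\dP_k$-subgraph-free digraphs is polynomial-time solvable or \NP-complete.
\item If $k\geq 4$, then for every $L\in\NP$ there is a digraph $H$ such that \HC\ on $\dP_k$-free digraphs is polynomial-time Turing equivalent to $L$.
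\end{itemize}
\end{theorem}

\noindent
The second part also answers the long-term question of~\cite{GM25} for the induced subgraph relation. As our constructions are effective, we obtain a further contrast.

\begin{corollary}\label{c-meta}
Suppose that $\PP\neq\NP$ and let $k\geq 4$. Then there is a digraph $H$ for which \HC\ on $\dP_k$-free digraphs is \NP-intermediate. Moreover, given $H$, polynomial-time solvability of \HC\ is decidable for $\dP_k$-subgraph-free inputs but undecidable for $\dP_k$-free inputs.
\end{corollary}

\noindent
We prove the first part of Theorem~\ref{t-main} in a stronger form. A {\it directed linear forest} is a disjoint union of one or more directed paths.

\begin{theorem}\label{t-forest}
From a digraph $H$ and a finite non-empty set $\cF$ of directed linear forests, one can compute finitely many finite structures such that \HC\ on $\cF$-subgraph-free digraphs is polynomial-time solvable if each of them has a Siggers polymorphism and \NP-complete otherwise.
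\end{theorem}

\noindent
The extension to disjoint unions in Theorem~\ref{t-forest} is suggested by the work of Bodlaender et al.~\cite{BJMOPPSV} on {\sc Steiner Forest}, which was continued in~\cite{EKLMMPV}. They use a forbidden path, or a forbidden disjoint union, to find a small {\it deletion set}, whose removal leaves only simple components. Following a suggestion of Lokshtanov, they also view the components attached to such a set as a constraint satisfaction problem, although their reduction goes in one direction only.

In a similar spirit, we delete vertices recursively from strong components. The new difficulty is that the arcs between strong components can be arbitrarily complicated: every bipartite graph has a $\dP_3$-subgraph-free orientation. We overcome it by {\it adding} arcs, without creating a member of~$\cF$, until the digraph is described by a labelled tree of bounded height. This description yields reductions in both directions.

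In Section~\ref{s-ind} we prove the second part of Theorem~\ref{t-main}. We find the deletion sets in Section~\ref{s-basic} and the trees in Section~\ref{s-model}. In Section~\ref{s-cases} we deduce Theorem~\ref{t-forest} and Corollary~\ref{c-meta}.

\section{NP-Intermediate Cases}\label{s-ind}

We write $[n]=\{1,\ldots,n\}$. Unless we say ``strong'', components are those of the underlying graph, and a digraph is {\it bipartite} if its underlying graph is.

Let $\Theta$ be a digraph, whose vertices we call {\it types}. A {\it typed digraph} is a digraph together with a homomorphism to $\Theta$. Homomorphisms between typed digraphs must preserve types. A path is {\it rainbow} if its vertices have distinct types. We first prove our result for typed digraphs. We orient a grid so that every face is a directed cycle. Excluding an induced $\dP_4$ then forces any three sides of a face to close up. On this grid we use the classical encoding of computations by Wang tiles (see~\cite{vEB97}).

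\begin{lemma}\label{l-grid}
For every language $L\subseteq\{0,1\}^*$ in \NP\ there are a bipartite digraph $\Theta$ and a typed digraph $S$ with the following properties.
\begin{enumerate}
\item[(a)] From a word $w$ we can compute in polynomial time a $\dP_4$-free typed digraph $D_w$ such that $D_w\to S$ if and only if $w\in L$.
\item[(b)] With an oracle for $L$, we can decide in polynomial time whether $D\to S$ for a typed digraph $D$ with no rainbow induced $\dP_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a nondeterministic polynomial-time Turing machine for $L$. It has a single one-way infinite tape, blank symbol $\Box$, initial state $q_0$ and a halting accepting state~$q_+$. Its head starts on the first cell and moves in every step. We may assume that all computations on an input $w$ take the same number $t(w)$ of steps and visit the same number $n(w)$ of cells. For this, let $M$ guess a certificate of fixed length and then run an oblivious verifier (see~\cite[Chapter~1]{AB09}). We can compute $t(w)$ and $n(w)$ by following any one computation.

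\medskip
\noindent
{\bf The types.}
A {\it row type} consists of a residue in $\mathbb{Z}_6$ and a {\it kind}, which is {\it first}, {\it inner} or {\it last}. If the kind is first, the residue must be~$1$. A {\it column type} consists of the same data and a {\it letter} from $\{0,1,\Box\}$. A row or column type $\gamma'$ {\it follows} $\gamma$ if its residue is one larger, $\gamma$ is not last and $\gamma'$ is not first. For column types we also require that $\gamma'$ has letter $\Box$ if $\gamma$ does.

A vertex of $\Theta$ is a pair of a column type and a row type. Their residues $(x,y)$ form its {\it position}, and it is {\it even} or {\it odd} according to $x+y$. Two types are joined by a {\it horizontal} edge if their row types are equal and the column type of one (the {\it right} neighbour) follows that of the other (the {\it left} neighbour). We define {\it vertical} edges and {\it upper} and {\it lower} neighbours in the same way. We direct horizontal edges from even to odd and vertical edges from odd to even. These are the {\it grid arcs}. In addition, two types whose positions differ by $(\pm1,\pm2)$ or $(\pm2,\pm1)$ are joined by a digon of {\it knight arcs}. Note that $\Theta$ is bipartite. We use the same terms in typed digraphs.

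For a word $u=w\Box\cdots\Box$ of length $n\geq2$, where $w\in\{0,1\}^*$, and an integer $t\geq2$, the {\it rectangle} $R(u,t)$ is the following typed digraph on $[n]\times[t]$. The vertex $(i,j)$ has position $(i,j)$ modulo~$6$ and letter $u_i$. Column~$1$ and row~$1$ are first, column $n$ and row $t$ are last, and all others are inner. Vertices at distance~$1$ are joined by a grid arc.

\medskip
\noindent
{\bf The digraph $S$.}
A {\it tile} is a quadruple (bottom, top, left, right). For every tape symbol $a$ and state $q$ we take the tiles
\[
(a,a,-,-),\quad (a,(q,a),\overrightarrow{q},-),\quad (a,(q,a),-,\overleftarrow{q}),\quad ((q_+,a),(q_+,a),-,-).
\]
For every transition that reads $a$ in state $q$, writes $a'$ and enters $q'$, we take $((q,a),a',-,\overrightarrow{q'})$ if it moves right and $((q,a),a',\overleftarrow{q'},-)$ if it moves left. A tile {\it suits} a type with letter $a$ if the following hold.
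\begin{itemize}
\item In a first column its left side is $-$, and in a last column its right side is $-$.
\item In a first row its bottom is $(q_0,a)$ if the column is first, and $a$ otherwise.
\item In a last row its top is a tape symbol or a pair with state $q_+$.
\end{itemize}
A {\it flag} is a pair $(\ell,b)\in\{0,1\}^2$. It {\it suits} a type if $\ell=1$ when the column is first, $b=1$ when the row is first, and $(\ell,b)\neq(1,1)$ when both column and row are last.

The vertices of $S$ of type $\tau$ are copies of the tiles and flags that suit $\tau$. For a knight arc $\tau\tau'$ of $\Theta$, we add all arcs from type $\tau$ to type $\tau'$. For a grid arc $\tau\tau'$, we add an arc from a vertex of type $\tau$ to a vertex of type $\tau'$ in two cases:
\begin{itemize}
\item both are tiles, and they agree on the sides that face each other; or
\item both are flags, and if the left (respectively, lower) one is $(1,1)$, then the other has $\ell=1$ (respectively, $b=1$).
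\end{itemize}
Note that adding or deleting knight arcs in a typed digraph does not affect its homomorphisms to~$S$.

\begin{claim}\label{c-tile}
$R(u,t)\to S$ if and only if $n\geq n(w)$, $t\geq t(w)$ and $w\in L$.
\end{claim}

\begin{claimproof}
As the rectangle is connected, a homomorphism uses only flags or only tiles. In the first case, induction on $i+j$ shows that every vertex $(i,j)$ receives $(1,1)$, which is impossible for $(n,t)$. So only tiles are used. The bottoms of the first row spell the initial configuration of $M$. Every arrow on the side of a tile is emitted by a transition tile and received by the adjacent tile. Hence, if the bottoms of a row spell a configuration, then its tops spell a successor configuration within the same $n$ cells, or repeat an accepting configuration. Conversely, each such step gives a row of tiles. Thus a homomorphism exists exactly when $M$ can accept $w$ within $t$ steps and $n$ cells.
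\end{claimproof}

\noindent
{\bf Proof of (a).}
Take a rectangle for $w$ with $n=\max\{2,|w|,n(w)\}$ and $t=\max\{2,t(w)\}$. Add all knight arcs that the types allow, and call the result $D_w$. By Claim~\ref{c-tile}, $D_w\to S$ if and only if $w\in L$. An induced $\dP_4$ contains no digon, so it would consist of three grid arcs. Along a directed path, horizontal and vertical arcs alternate. Hence, its ends would differ by a unit step or by a knight's move. In both cases they are adjacent, so $D_w$ is $\dP_4$-free.

\medskip
\noindent
{\bf Proof of (b).}
Let $D$ be a typed digraph with no rainbow induced $\dP_4$.

\begin{claim}\label{c-square}
Let the positions of $v_1,v_2,v_3,v_4$ be the corners of a unit square in cyclic order. If $v_i$ and $v_{i+1}$ are joined by a grid arc for $i=1,2,3$, then so are $v_4$ and $v_1$.
\end{claim}

\begin{claimproof}
The three arcs are alternately horizontal and vertical, so they form a rainbow directed path. This path is not induced. The digraph $\Theta$ contains no reverse of a grid arc and no arc between opposite corners. Hence, $v_1$ and $v_4$ are adjacent. As their positions differ by a unit step, they are joined by a grid arc.
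\end{claimproof}

\noindent
We now delete all knight arcs and consider each component $K$ of the remaining digraph separately. We repeatedly declare a vertex $v$ {\it active} if it satisfies both of the following:
\begin{enumerate}
\item[(i)] $v$ is in a first column or has an active left neighbour;
\item[(ii)] $v$ is in a first row or has an active lower neighbour.
\end{enumerate}
Suppose that, when this process ends, no active vertex is in both a last column and a last row. Give each vertex the flag $(\ell,b)$ in which $\ell$ and $b$ are the truth values of (i) and~(ii). This shows that $K\to S$. So we may assume that such an active vertex $v^*$ exists.

\begin{claim}\label{c-find}
We can find in polynomial time a rectangle $R$ with $R\to K$.
\end{claim}

\begin{claimproof}
Walk down from $v^*$ to a first row and then left to a first column, always moving to a vertex that became active earlier. This determines $2\leq n,t\leq |V(K)|$ and a map $\varphi$ on the last column and the first row of $[n]\times[t]$. We extend $\varphi$ to rows $2,\ldots,t$ in turn, each from right to left, using only active vertices. Suppose that $i>1$ and that $\varphi(i,j)$ is an active upper neighbour of $\varphi(i,j-1)$. These two vertices have the same column type, which is not first. So we can take an active left neighbour of $\varphi(i,j)$ as $\varphi(i-1,j)$. By Claim~\ref{c-square}, it is an upper neighbour of $\varphi(i-1,j-1)$. Column types are constant along columns and row types along rows. Hence, $\varphi$ is a homomorphism from $R(u,t)$, where $u$ is read off the first row.
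\end{claimproof}

\begin{claim}\label{c-retract}
$K\to R$.
\end{claim}

\begin{claimproof}
Call $p\in V(R)$ a {\it place} of $v\in V(K)$ if $\varphi(p)=v$ for some homomorphism $\varphi\colon R\to K$. Suppose this holds, and let $v'$ be a neighbour of $v$ in direction $\delta\in\{(\pm1,0),(0,\pm1)\}$. We show that $p'=p+\delta$ is a place of $v'$.

As the type of $v$ allows a neighbour in direction $\delta$, we have $p'\in V(R)$. The vertex $p'$ has both a horizontal and a vertical neighbour in $R$. If $p_1,p_2$ are neighbours of $p'$, one horizontal and one vertical, then $p_1,p',p_2$ lie on a face of $R$. By Claim~\ref{c-square}, if $v'$ is adjacent to $\varphi(p_1)$, then it is adjacent to $\varphi(p_2)$. Starting from $p_1=p$, we find that $v'$ is adjacent to the images of all neighbours of~$p'$. In particular, $v'$ has the row type and the column type of $p'$. So changing $\varphi(p')$ to $v'$ gives a homomorphism, as required.

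As $K$ is connected, every vertex has a place. Suppose that $v$ has places $(i,j)$ and $(i',j')$ with $i<i'$. The former gives a walk of $i-1$ steps to the left from $v$ to a vertex in a first column. By the above, this vertex has the place $(i'-i+1,j')$, which is not in the first column, a contradiction. The same argument applies to rows. Hence, places are unique, and mapping each vertex to its place is a homomorphism.
\end{claimproof}

\noindent
By Claims~\ref{c-find} and~\ref{c-retract}, $K\to S$ if and only if $R\to S$. By Claim~\ref{c-tile}, we can decide this with one query to $L$.
\end{proof}

\noindent
We next pass from $\dP_4$ to longer paths.

\begin{lemma}\label{l-pad}
For every $k\geq4$, Lemma~\ref{l-grid} also holds with $\dP_k$-free typed digraphs in both (a) and~(b).
\end{lemma}

\begin{proof}
This is immediate for $k=4$, so let $e=k-4\geq1$. Take $\Theta$ and $S$ from Lemma~\ref{l-grid}. For every type $\tau$, add new types $\tau^1,\ldots,\tau^e$ and the directed path $\tau^1\cdots\tau^e\tau^{e+1}$, where $\tau^{e+1}=\tau$. The resulting digraph $\Theta'$ is bipartite. Add to $S$ an {\it on}-vertex of each type $\tau^j$ with $j\leq e$ and an {\it off}-vertex of each type $\tau^j$ with $2\leq j\leq e+1$. Add all arcs that $\Theta'$ allows and that have a new vertex as an end, except those from an on-vertex to an off-vertex. Call the result~$S'$.

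Let $D$ be typed over $\Theta'$. A vertex of type $\tau^j$ is {\it live} if it ends a directed path with types $\tau^1,\ldots,\tau^j$. Let $D^-$ be induced by the live vertices whose type is in $\Theta$. By induction on $j$, no homomorphism to $S'$ sends a live vertex to an off-vertex. So $D\to S'$ implies $D^-\to S$. Conversely, a homomorphism $D^-\to S$ extends to $D$ by sending the other live vertices to on-vertices and all remaining vertices to off-vertices.

For (a), attach to each vertex of $D_w$ its own incoming path of $e$ new vertices that makes it live. Every induced directed path now has at most $e+3=k-1$ vertices. For (b), suppose that $D^-$ has a rainbow induced $\dP_4$. Prefix it with a path that makes its first vertex live. The types allow no further arcs, so we get an induced $\dP_k$ in $D$. Hence, if $D$ is $\dP_k$-free, we can apply Lemma~\ref{l-grid}(b) to $D^-$.
\end{proof}

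\noindent
It remains to remove the types. We must do this without creating long induced paths, and without making partly typed inputs hard. A {\it sink} is a vertex of out-degree~$0$.

\begin{lemma}\label{l-untype}
Let $k\geq4$, let $\Theta$ be bipartite with at least two vertices, and let $S$ be a typed digraph. There is a digraph $H$ such that \HC\ on $\dP_k$-free digraphs is polynomial-time Turing equivalent to deciding whether $D'\to S$ for $\dP_k$-free typed digraphs $D'$.
\end{lemma}

\begin{proof}
Let $V(\Theta)=[p]$. Fix a bipartition of $\Theta$, which also divides $S$ into two {\it sides}. For each side and each pair $\{i,j\}$ of distinct types, add to that side a {\it wildcard} for $\{i,j\}$. Join every wildcard by digons to all vertices on the other side, including wildcards. This gives a bipartite digraph $S^*$.

Let $q_0=2,q_1,\ldots,q_p$ be distinct primes. To build $H$, take the disjoint union of $S^*$, the cycles $Z_i=\dC_{q_i}$ for $i\in[p]$, and the cycles $W_{ij}=\dC_{q_iq_j}$ for $0\leq i<j\leq p$. Add sinks $z_0,\ldots,z_p$, with arcs
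\begin{itemize}
\item from every vertex of $S$ of type $i$ to all sinks except $z_i$;
\item from every wildcard for $\{i,j\}$ to all sinks except $z_i$ and $z_j$;
\item from every vertex of $Z_i$ to $z_i$; and
\item from every vertex of $W_{ij}$ to all sinks.
\end{itemize}

Let $D$ be a $\dP_k$-free digraph, and let $K$ be a component of the digraph obtained by deleting the sinks of $D$. A homomorphism $D\to H$ maps $K$ into $S^*$, some $Z_i$ or some $W_{ij}$. By propagating residues along arcs, we compute the set of all $i\in\{0,\ldots,p\}$ with $K\to\dC_{q_i}$. If this set is empty, we reject. If it contains two indices $i<j$, then $K\to W_{ij}$ by the Chinese Remainder Theorem. If it is $\{i\}$, we say that $K$ has {\it class} $i$. Then $K$ must be mapped into $S^*$ if $i=0$ and into $Z_i$ otherwise. Let $D_0$ be the union of the components of class~$0$.

For $i\in[p]$, an {\it $i$-sink} is a sink of $D$ with an in-neighbour in a component of class~$i$. We reject if a vertex is both an $i$-sink and a $j$-sink for $i\neq j$, as $Z_i$ and $Z_j$ have no common out-neighbour. For $x\in V(D_0)$, let $J(x)$ be the set of all $i\in[p]$ such that $x$ has an arc to an $i$-sink. We claim that $D\to H$ if and only if
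\begin{enumerate}
\item[($*$)] some homomorphism $D_0\to S^*$ maps every $x$ to a common in-neighbour of the vertices $z_i$ with $i\in J(x)$.
\end{enumerate}
This is necessary, as an $i$-sink with an in-neighbour in $D_0$ can only be mapped to~$z_i$. It is also sufficient. Map the components of class $i\geq1$ into $Z_i$ and those without a class into a suitable $W_{ij}$. Then map every $i$-sink to $z_i$ and every other sink to $z_0$.

We reject if $J(x)=[p]$ for some $x$. If $J(x)=[p]\setminus\{i\}$, then the permitted images of $x$ are exactly the vertices of $S$ of type $i$, and we give $x$ type $i$. Let $D'$ be induced by the vertices that receive a type, so $D'$ is $\dP_k$-free. We reject unless these types define a homomorphism $D'\to\Theta$ and their sides extend to a bipartition of $D_0$. Every other vertex $x$ of $D_0$ has $|J(x)|\leq p-2$, and can thus be mapped to a wildcard on its side. Hence, ($*$) holds if and only if $D'\to S$.

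For the reverse reduction, let $D'$ be a $\dP_k$-free typed digraph. Join each of its vertices by a digon to a new pendant vertex. For $i\in[p]$, add an oriented cycle $O_i$ that repeats the pattern forward, forward, backward $q_i$ times. Add a sink $v_i$ with arcs from all vertices of $O_i$ and from all vertices of $D'$ whose type is not~$i$. Call the result~$D$. The cycle $O_i$ has $q_i$ more forward than backward arcs, so it has class $i$. All other components left after deleting the sinks are bipartite and contain a digon, so they have class~$0$. Hence, the above procedure, applied to $D$, returns $D'$ with its given types. So $D\to H$ if and only if $D'\to S$.

Finally, suppose that $D$ has an induced $\dP_k$. It uses no pendant vertex and lies neither in $D'$ nor in any $O_i$. So its last four vertices are $a,b,c,v_i$ for some $i$. Either $a$ and $b$ lie in $O_i$, or they are adjacent in $D'$ and thus have different types. In both cases one of them has an arc to $v_i$, a contradiction.
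\end{proof}

\noindent
{\it Proof of the second part of Theorem~\ref{t-main}.}
Apply Lemma~\ref{l-untype} to the typed digraph given by Lemma~\ref{l-pad}.

\section{Basic Structural Results}\label{s-basic}

We now turn to the subgraph relation. In this section and the next, $s\geq2$ is a fixed integer.

We use a variant of Eggan's cycle rank~\cite{Eg63}. Only the empty digraph has {\it rank}~$0$. For $r\geq1$, a digraph has {\it rank at most $r$} if each of its strong components $C$ has a vertex $x$, called its {\it pivot}, such that $C-x$ has rank at most $r-1$. For fixed $r$, pivots can be found in polynomial time by exhaustive search.

\begin{lemma}\label{l-rank}
Every $\dP_s$-subgraph-free digraph has rank at most $s-1$.
\end{lemma}

\begin{proof}
Suppose that each strong component $C$ of a digraph $D$ has a vertex $x$ such that all directed paths in $C$ that start at $x$ have at most $r$ vertices. We show by induction on $r$ that $D$ has rank at most $r$. If $r=0$, then $D$ is empty. Otherwise, let $C'$ be a strong component of $C-x$, and let $x'$ be the end of a shortest directed path in $C$ from $x$ to $C'$. This path can be continued by any directed path in $C'$ that starts at $x'$. So the latter has at most $r-1$ vertices. By induction, $C-x$ has rank at most $r-1$.
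\end{proof}

\noindent
A digraph $D$ is {\it $c$-tagged} if each vertex carries a {\it tag} from a set of size at most $c$. The {\it word} of a directed path is its sequence of tags. Let $D'$ have the same vertices and tags as $D$. We call $D'$ {\it faithful} to $D$ if for all vertex-disjoint directed paths $Q_1,\ldots,Q_t$ in $D'$ with at most $s$ vertices in total, $D$ has $t$ vertex-disjoint directed paths with the same respective words. In that case every directed linear forest on at most $s$ vertices that occurs in $D'$ also occurs in~$D$.

The next lemma finds a small set that accounts for all conflicts between paths, so that faithfulness can be checked one path at a time. Its proof is a bounded search in the style of Monien~\cite{Mo85}.

\begin{lemma}\label{l-set}
Let $c$ be fixed and let $D$ be a $c$-tagged $\dP_s$-subgraph-free digraph. We can compute in polynomial time a set $X$ of at most $c^ss^{s+2}$ vertices with the following property. Let $D'$ have the same vertices and tags as $D$. If for every directed path in $D'$ there is one in $D$ with the same word and the same intersection with $X$, then $D'$ is faithful to $D$.
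\end{lemma}

\begin{proof}
For a word $\omega$ of length less than $s$, let $\mathcal{P}_\omega$ be the family of vertex sets of directed paths in $D$ with word $\omega$. We branch as follows, starting with $K=\emptyset$. If no member of $\mathcal{P}_\omega$ contains $K$, we discard $K$. Otherwise, we look for a set $Z$ of at most $s$ vertices that is disjoint from $K$ and meets every member of $\mathcal{P}_\omega$ containing $K$. If we find one, we branch into $K\cup\{z\}$ for each $z\in Z$. If there is none, we output $K$ as an {\it $\omega$-core}.

Sets of size $s$ are discarded, so there are at most $s^s$ $\omega$-cores. By construction, every member of $\mathcal{P}_\omega$ contains an $\omega$-core. Moreover, if a set of at most $s$ vertices avoids some $\omega$-core, then it avoids some member of $\mathcal{P}_\omega$. Let $X$ be the union of all cores, over the at most $sc^s$ words~$\omega$.

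Let $D'$ be as in the statement. Let $Q_1,\ldots,Q_t$ be disjoint directed paths in $D'$, with words $\omega_1,\ldots,\omega_t$ and at most $s$ vertices in total. Each $Q_i$ agrees on $X$ with a member of $\mathcal{P}_{\omega_i}$, and so contains an $\omega_i$-core. We replace the paths one by one. When we consider $Q_i$, the other current paths avoid $Q_i$ and hence its core. So we can replace $Q_i$ by a path in $D$ with word $\omega_i$ that avoids them.
\end{proof}

\section{Deletion Sets and Tree Models}\label{s-model}

We use a directed and monotone version of the tree models by which Ganian et al.~\cite{GHNOO19} define shrub-depth. In a rooted tree, the root has depth~$0$ and every node is an ancestor of itself. A {\it $(d,m)$-model} $(T,\lambda,\Sigma)$ consists of
\begin{itemize}
\item a rooted tree $T$ with no node of depth more than $d$;
\item a {\it label} $\lambda(v)\in[m]$ for every node $v$ of depth $d$; and
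\item a set $\Sigma$ of {\it rules} $(\alpha,\beta,j)$, where $\alpha,\beta\in[m]$ are distinct and $0\leq j<d$.
\end{itemize}
It defines a digraph $G(T)$ on the nodes of depth $d$. There is an arc $uv$ if and only if $u$ and $v$ have a common ancestor of depth $j$ for some rule $(\lambda(u),\lambda(v),j)$. Note that this need not be their lowest common ancestor.

\begin{theorem}\label{t-model}
For all fixed $r\geq0$ and $c\geq1$ there is an integer $m$, computable from $s$, $r$ and $c$, such that the following holds. Given a $c$-tagged $\dP_s$-subgraph-free digraph $D$ of rank at most $r$, we can compute in polynomial time an $(r+1,m)$-model of a digraph $D^+$ on $V(D)$ that contains $D$ and is faithful to $D$.
\end{theorem}

\begin{proof}
We use induction on $r$, for all $c$ simultaneously. If $D$ is empty, a tree with one node suffices. So let $r\geq1$. Take the set $X$ from Lemma~\ref{l-set}, and extend the tag of every vertex in $X$ by the name of that vertex. Let $\omega(Q)$ be the word of a path $Q$ under these extended tags.

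For a vertex $v$, let $W(v)$ be the set of words $\omega(Q)$ of the directed paths $Q$ in $D$ that end at~$v$. Let $I(v)$ consist of the empty word and the words in $W(u)$ for all in-neighbours $u$ of $v$ outside the strong component of $v$. A directed path ending at such a vertex $u$ avoids that strong component. Hence, every directed path $Q$ from $a$ to $b$ within a strong component satisfies
\begin{equation}\label{e-word}
\sigma\,\omega(Q)\in W(b)\quad\text{for all }\sigma\in I(a).
\end{equation}
Taking $a=b=v$, we see that $W(v)$ contains a word longer than all words in $I(v)$. In particular, $W(v)\not\subseteq I(v)$.

Let $C$ be a strong component with pivot $x$. The {\it record} of $v\in V(C)$ consists of its extended tag, the sets $W(v)$ and $I(v)$, and three bits that tell whether $v=x$, whether $xv$ is an arc and whether $vx$ is an arc. The number of records is bounded by a computable function of $s$ and $c$. We apply the induction hypothesis to $C-x$, with records as tags. This gives an $(r,m')$-model $(T_C,\lambda_C,\Sigma_C)$ of a digraph $(C-x)^+$, where $m'$ does not depend on $C$. Let $C^+$ be obtained by putting back $x$ with its arcs in $C$.

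\begin{claim}\label{c-inside}
Every directed path $Q$ in $C^+$ satisfies~\eqref{e-word}.
\end{claim}

\begin{claimproof}
First suppose that $Q$ has at most $s$ vertices. Then $Q-x$ consists of at most two disjoint paths in $(C-x)^+$. By faithfulness, $C-x$ has disjoint paths with the same sequences of records. Records determine the arcs to and from $x$, so $C$ has a directed path with the same sequence of records as $Q$. As~\eqref{e-word} depends only on this sequence, it holds for $Q$. The same argument shows that $Q$ cannot have exactly $s$ vertices, so there are no longer paths to consider.
\end{claimproof}

\noindent
Let $D^+$ be the union of the digraphs $C^+$, together with all arcs $uv$ such that $W(u)\subseteq I(v)$. Every arc of $D$ between two strong components is of this form, so $D^+$ contains $D$.

\begin{claim}
$D^+$ is faithful to $D$.
\end{claim}

\begin{claimproof}
Let $Q$ be a directed path in $D^+$. Cut it at the arcs that belong to no $C^+$. This gives paths $Q_1,\ldots,Q_t$, where $Q_i$ runs from $a_i$ to $b_i$ in some $C^+$, and $W(b_i)\subseteq I(a_{i+1})$ for $i<t$. The empty word is in $I(a_1)$. By Claim~\ref{c-inside} and induction on $i$, we get $\omega(Q_1)\cdots\omega(Q_i)\in W(b_i)$. So $D$ has a directed path $Q'$ with $\omega(Q')=\omega(Q)$. It has the same original tags as $Q$ and the same intersection with $X$. We apply Lemma~\ref{l-set}.
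\end{claimproof}

\noindent
It remains to give a model of $D^+$. Attach the pivot of each $C$ to the root of $T_C$ by a new path of length $r$. Make the roots of all these trees the children of a new root. Label each pivot by its record, and each other vertex $v$ of $C$ by its record together with $\lambda_C(v)$ and $\Sigma_C$. The number of labels has a computable bound $m$. For labels $\alpha,\beta$ that occur, we take the following rules:
\begin{itemize}
\item $(\alpha,\beta,0)$ if the set $W$ in $\alpha$ is contained in the set $I$ in $\beta$;
\item $(\alpha,\beta,1)$ if $\alpha$ belongs to a pivot and $\beta$ records an arc from the pivot, or if $\beta$ belongs to a pivot and $\alpha$ records an arc to the pivot; and
\item $(\alpha,\beta,j+1)$ if neither belongs to a pivot, they contain the old labels $\alpha'$ and $\beta'$, and the rule set stored in $\alpha$ contains $(\alpha',\beta',j)$.
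\end{itemize}
In each case $\alpha\neq\beta$; in the first case this is because $W(v)\not\subseteq I(v)$ for every $v$. The first group of rules produces exactly the arcs $uv$ with $W(u)\subseteq I(v)$. Two vertices have a common ancestor of depth~$1$ if and only if they lie in the same strong component of $D$. Hence, the other two groups produce exactly the arcs of the digraphs $C^+$.
\end{proof}

\section{Polynomial and NP-Complete Cases}\label{s-cases}

Fix $H$ and $\cF$ as in Theorem~\ref{t-forest}. Choose $s\geq2$ such that every member of $\cF$ has at most $s$ vertices. Every member of $\cF$ is a subgraph of $\dP_s$, so $\cF$-subgraph-free digraphs are $\dP_s$-subgraph-free.

A {\it scheme} $\Pi$ is an $(s,m)$-model $(T_0,\lambda,\Sigma)$ with at least one node of depth $s$, in which every node other than the root is declared {\it single} or {\it repeatable}. An {\it expansion} of $\Pi$ is a rooted tree $T$ with a map $\pi\colon V(T)\to V(T_0)$ that preserves the root and the parent relation. We say that $x$ lies {\it over} $\pi(x)$. We require that every node $x$ has exactly one child over each single child of $\pi(x)$. The expansion is {\it full} if every $x$ also has at least $s$ children over each repeatable child of $\pi(x)$. With the labels $\lambda\circ\pi$ and the rules $\Sigma$, an expansion defines a digraph $G(T)$. The scheme is {\it safe} if $G(T)$ is $\cF$-subgraph-free for every expansion $T$.

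We first show that finitely many safe schemes cover all inputs. For this we truncate repeated subtrees, which is a standard technique for trees of bounded height (see~\cite{GH15}).

\begin{lemma}\label{l-scheme}
From $\cF$ we can compute a finite list of safe schemes with the following property. For every non-empty $\cF$-subgraph-free digraph $D$, we can find in polynomial time a scheme in the list and an expansion $T$ of it such that $D$ is a spanning subgraph of $G(T)$.
\end{lemma}

\begin{proof}
Let $T$ and $T'$ be expansions of the same scheme, where $T$ is full. The ancestors of at most $s$ vertices of $G(T')$ form a subtree in which every node has at most $s$ children. Working down from the root, we can embed this subtree in $T$ so that each node and its image lie over the same node. Hence, every subgraph of $G(T')$ on at most $s$ vertices occurs in $G(T)$. So the scheme is safe if and only if $G(T)$ is $\cF$-subgraph-free. In particular, safety is decidable.

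Now give all vertices of $D$ the same tag. By Lemma~\ref{l-rank} and Theorem~\ref{t-model}, we find an $(s,m)$-model $(T,\lambda,\Sigma)$, with $m$ computable from $s$, such that $G(T)$ is $\cF$-subgraph-free and has $D$ as a spanning subgraph. The {\it shape} of a node of depth $s$ is its label. The shape of any other node specifies, for every shape $\sigma$, the minimum of $s$ and its number of children of shape~$\sigma$. The number of possible shapes has a computable bound in terms of $s$.

We select a subtree $T_0$ of $T$, starting with the root. Consider a selected node and a shape $\sigma$. If the node has fewer than $s$ children of shape $\sigma$, we select all of them and declare them single. Otherwise, we select one and declare it repeatable. The size of the resulting scheme has a computable bound. We define a shape-preserving map $\pi$ downwards from the root. The children of $x$ of a given shape are mapped bijectively to the single children of $\pi(x)$ of that shape, or all to the repeatable one. This makes $T$ a full expansion, so the scheme is safe. It thus suffices to list all safe schemes with labels in $[m]$ that obey the size bound.
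\end{proof}

\noindent
A {\it $\Pi$-instance} is a pair $(T,D)$, where $T$ is an expansion of $\Pi$ and $D$ is a spanning subgraph of $G(T)$. We translate such instances into constraint satisfaction problems. The value of a variable will include the colours of all vertices that its ancestors determine uniquely. This redundancy is what lets us reverse the translation.

\begin{lemma}\label{l-csp}
From a scheme $\Pi$ and $H$ we can compute a finite family $\mathcal{A}$ of finite structures such that \HC\ on $\Pi$-instances is polynomial-time solvable if every member of $\mathcal{A}$ has a Siggers polymorphism and \NP-complete otherwise.
\end{lemma}

\begin{proof}
Let $V_0$ be the set of nodes of depth $s$ in $T_0$. The {\it scope} of a node $t$ of $T_0$ is
\[
\Sc(t)=\{a\in V_0 : \text{every repeatable ancestor of $a$ is an ancestor of $t$}\}.
\]
Note that $a\in\Sc(a)$ for $a\in V_0$. The scope of a node contains that of its parent, with equality if the node is single.

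Let $x$ be a node over $t$ in an expansion and let $a\in\Sc(t)$. Go up from $x$ to its ancestor over the lowest common ancestor of $t$ and $a$. The remaining path down to $a$ in $T_0$ uses only single nodes, so it leads to a unique vertex over $a$, which we denote by $x[a]$. By this uniqueness,
\begin{equation}\label{e-scope}
x[a]=y[a]\quad\text{if $y$ is an ancestor of $x$ and $a\in\Sc(\pi(y))$.}
\end{equation}

Our signature has a binary symbol $R_{a,b,t}$ whenever $a,b\in V_0$ have a common ancestor $t$ whose depth $j$ satisfies $(\lambda(a),\lambda(b),j)\in\Sigma$. In particular, $a\neq b$. For every map $g$ from the scope of the root to $V(H)$, we define a structure $A_g$. Its elements are the pairs $(a,f)$, where $a\in V_0$ and $f\colon\Sc(a)\to V(H)$ extends $g$. The relation $R_{a,b,t}$ consists of the pairs $((a,f),(b,f'))$ such that
\[
\text{$f$ and $f'$ agree on $\Sc(t)$, and $f(a)f'(b)$ is an arc of $H$.}
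\]
Starting with all structures $A_g$, we repeatedly discard one that has a homomorphism to another remaining one. Let $\mathcal{A}$ be the final family. A structure maps to some $A_g$ if and only if it maps to some member of $\mathcal{A}$.

A {\it drawing} of a structure $I$ in a $\Pi$-instance $(T,D)$ is a map $v\mapsto\hat v$ from $I$ to $V(D)$ with the following property. For every pair $(u,v)$ in a relation $R_{a,b,t}$ of $I$, the vertices $\hat u$ and $\hat v$ lie over $a$ and $b$, they have a common ancestor over $t$, and $\hat u\hat v$ is an arc of $D$.

\begin{claim}\label{c-draw}
If $I$ has a drawing in $(T,D)$ and $D\to H$, then $I\to A_g$ for some $g$.
\end{claim}

\begin{claimproof}
Let $h\colon D\to H$ be a homomorphism and let $x$ be the root of $T$. Put $g(a)=h(x[a])$. Map each element $v$ to $(\pi(\hat v),f_v)$, where $f_v(a)=h(\hat v[a])$. By~\eqref{e-scope}, $f_v$ extends $g$. If $(u,v)\in R_{a,b,t}$, then $f_u$ and $f_v$ agree on $\Sc(t)$, again by~\eqref{e-scope}. Moreover, $f_u(a)f_v(b)=h(\hat u)h(\hat v)$ is an arc of $H$.
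\end{claimproof}

\noindent
{\bf Case 1.} Every member of $\mathcal{A}$ has a Siggers polymorphism.\\
Let $(T,D)$ be a $\Pi$-instance. We define a structure $I$ on $V(D)$. Every arc $uv$ of $D$ is produced by a rule and a common ancestor $y$ of $u$ and $v$, and we put $(u,v)$ in $R_{\pi(u),\pi(v),\pi(y)}$. The identity is a drawing of $I$. So by Claim~\ref{c-draw}, if $D\to H$, then $I$ maps to a member of $\mathcal{A}$. Conversely, if $v\mapsto(a_v,f_v)$ is a homomorphism from $I$ to a member of $\mathcal{A}$, then $v\mapsto f_v(a_v)$ is a homomorphism from $D$ to $H$. We test each member in polynomial time by Theorem~\ref{t-csp}.

\medskip
\noindent
{\bf Case 2.} Some $A\in\mathcal{A}$ has no Siggers polymorphism.\\
We reduce from $\CSP(A)$, which is \NP-complete by Theorem~\ref{t-csp}. Let $B$ be the structure on $V_0$ with $R_{a,b,t}=\{(a,b)\}$. Then $A\to B$. Taking the minimum in any linear order on $V_0$ is a Siggers polymorphism of $B$. If $B\to A$, composing these three maps would give a Siggers polymorphism of $A$. Hence, $B\not\to A$.

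Let $I_0$ be an instance of $\CSP(A)$. We can test whether $I_0\to B$ in polynomial time, as each pair in a relation prescribes the images of its two elements. If $I_0\not\to B$, then $I_0$ is a no-instance, and we replace it by the no-instance $B$. Now let $I$ be the disjoint union of $I_0$ and $A$. As $A$ maps to no other member of $\mathcal{A}$, we have $I_0\to A$ if and only if $I\to A_g$ for some~$g$. Fix a homomorphism $v\mapsto a_v$ from $I$ to $B$.

We build an expansion $T$. For every element $v$ of $I$, take a copy of the path in $T_0$ from the root to $a_v$, and write $(v,t)$ for its node over $t$. Then proceed as follows.
\begin{enumerate}
\item Identify the roots of all these paths.
\item For every $(u,v)\in R_{a,b,t}$ and every ancestor $t'$ of $t$, identify $(u,t')$ with $(v,t')$.
\item As long as two siblings lie over the same single node, identify them.
\item Working down from the root, add all missing children over single nodes.
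\end{enumerate}
Whenever two nodes other than roots are identified, so are their parents. Hence, the result is a tree, and by Steps~3 and~4 it is an expansion. Let $\hat v$ be the node that arises from $(v,a_v)$. Let $D$ have the same vertices as $G(T)$, and an arc $\hat u\hat v$ for every pair $(u,v)$ in a relation of~$I$. By Step~2, each such arc belongs to $G(T)$. So $(T,D)$ is a $\Pi$-instance, it is constructed in polynomial time, and $v\mapsto\hat v$ is a drawing.

If $D\to H$, then $I\to A_g$ for some $g$ by Claim~\ref{c-draw}. Conversely, take a homomorphism $I\to A_g$. We may write it as $v\mapsto(a_v,f_v)$, since the first coordinate is forced unless $v$ occurs in no relation, in which case its image is arbitrary. Assign to $(v,t)$ the restriction of $f_v$ to $\Sc(t)$. Nodes identified in Step~1 all receive $g$. Nodes identified in Step~2 receive the same map by the definition of $R_{a,b,t}$. In Step~3, both siblings receive the map of their parent, as a single node has the same scope as its parent. Hence, $h(\hat v)=f_v(a_v)$ is well defined, and it sends every arc of $D$ to an arc of $H$. The vertices added in Step~4 are isolated in $D$, so $D\to H$.
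\end{proof}

\noindent
{\it Proof of Theorem~\ref{t-forest} and the first part of Theorem~\ref{t-main}.}
Apply Lemma~\ref{l-csp} to each scheme in the list of Lemma~\ref{l-scheme}. If all resulting structures have a Siggers polymorphism, the two lemmas together give a polynomial-time algorithm. Otherwise, \HC\ is \NP-complete on $\Pi$-instances for some safe scheme $\Pi$, and the digraphs in these instances are $\cF$-subgraph-free. For Theorem~\ref{t-main}, take $\cF=\{\dP_k\}$.

\medskip
\noindent
{\it Proof of Corollary~\ref{c-meta}.}
For the first statement, apply Theorem~\ref{t-main} to an \NP-intermediate language~\cite{La75}. The decidability statement follows from Theorem~\ref{t-forest}, as we can search for Siggers polymorphisms exhaustively. Finally, for a Turing machine $N$, let $L_N$ consist of the encodings $w$ of satisfiable formulas such that $N$ halts on the empty input within $|w|$ steps. This language is empty if $N$ does not halt and \NP-complete if it does. From $N$ we can construct a polynomially clocked machine for $L_N$, and then the digraph $H$ of Section~\ref{s-ind}. So \HC\ is polynomial-time solvable on $\dP_k$-free digraphs if and only if $N$ does not halt.

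\section{Conclusions}\label{s-con}

We showed that the dichotomy for \HC\ survives when a directed path is forbidden as a subgraph but, unless $\PP=\NP$, not when it is forbidden as an induced subgraph. It remains to find the shortest induced path for which it fails. The $\dP_2$-free digraphs are those in which every arc lies in a digon. For these, a dichotomy follows by applying the theorem of Hell and Ne\v{s}et\v{r}il~\cite{HN90} to the graph formed by the digons of $H$. So one value of $k$ is left.

\begin{open}
Is \HC\ on $\dP_3$-free digraphs polynomial-time solvable or \NP-complete for every digraph $H$?
\end{open}

\noindent
For the subgraph relation, our proof relies on the fact that a directed path never returns to a strong component that it has left. Other orientations of a path do not have this property.

\begin{open}
For which oriented forests $F$, apart from directed linear forests, does \HC\ have a dichotomy on $F$-subgraph-free digraphs?
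\end{open}

\noindent
Finally, the criterion in Theorem~\ref{t-forest} is decidable but far from practical, as each level of the induction in Theorem~\ref{t-model} increases the number of labels at least exponentially. A direct description, in terms of $H$, of the least integer $N$ in Theorem~\ref{t-gm} would be of interest.

\end{document}
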